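\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\newtheorem{mythm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hi}{\mathcal H}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\epsilon}

\title{On slow cocycles in $L^p$-spaces and the Haagerup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $p>2$, we determine how slowly a 1-cocycle with values in an $L^p$-space has to grow in order to be controlled by an action on a Hilbert space. If the growth $f$ of a cocycle $b$ of a compactly generated group satisfies $\sum_n (f(n)/n)^{p/(p-1)}<\infty$, then $\|b(g)\|^p\le \|c(g)\|^2$ for some Hilbert space cocycle $c$. Growth may be measured on balls or along a random walk. It follows that a group has the Haagerup property if and only if it has a proper $L^p$-cocycle passing this test, which answers a question of López Neumann and Paucar. The test is optimal: for every regular function $f$ failing it, we construct a finitely generated group and an $L^p$-cocycle of growth at most $f$ that is unbounded on a subset with relative property $(T)$. We also prove a non-equivariant version of the domination theorem, which characterizes the graphs that coarsely embed into a Hilbert space.

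\vspace*{2mm}\noindent 2020 Mathematics Subject Classification: 20J06, 22D55, 20F65, 46B85.

\vspace*{2mm}\noindent Keywords and Phrases: cocycles, $L^p$-spaces, Haagerup property, relative property $(T)$, random walks, coarse embeddings.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $2<p<\infty$ and put $p'=p/(p-1)$. Throughout, $G$ is a second countable locally compact group generated by a compact symmetric set $S$, and $|\cdot|$ is the corresponding word length. An \textit{$L^p$-space} is a real space $L^p(\Omega,m)$ over a standard $\sigma$-finite measure space. An \textit{$L^p$-cocycle} is a continuous map $b$ from $G$ to an $L^p$-space $E$ such that
\[
 b(gh)=b(g)+\pi(g)b(h)\qquad (g,h\in G)
\]
for some continuous linear isometric representation $\pi$ of $G$ on $E$. Replacing $E$ by a real Hilbert space gives the notion of a \textit{Hilbert cocycle}.

Following \cite{LP}, the \textit{diameter growth} of $b$ is the sequence $\sup_{|g|\le n}\|b(g)\|$, and its \textit{average growth} is the sequence
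\[
 \|b\|_{L^p(\mu^{*n})}=\Big(\int_G\|b(g)\|^p\,d\mu^{*n}(g)\Big)^{1/p}.
\]
Here $\mu$ is an admissible probability measure (Definition \ref{def:admissible}), for instance the uniform measure on $S$ when $G$ is discrete. We will compare these sequences with the following threshold.

\begin{defn}
A sequence of non-negative numbers $f(n)$ is \textit{$p$-slow} if
\[
 \sum_{n\ge1}\Big(\frac{f(n)}{n}\Big)^{p'}<\infty .
\]
\end{defn}

Thus $n^\alpha$ is $p$-slow when $\alpha<1/p$, and $n^{1/p}(1+\log n)^{-\gamma}$ is $p$-slow exactly when $\gamma>1/p'$.

\paragraph{From $L^p$-spaces to Hilbert spaces}

Affine isometric actions can always be transferred to larger exponents.

\begin{thm}[{\cite[Theorem 1]{MS}}]\label{thm:MS}
Let $0<q\le r<\infty$. For every $L^q$-cocycle $c$ of $G$ there is an $L^r$-cocycle $b$ such that $\|b(g)\|^r=\|c(g)\|^q$ for all $g\in G$.
\end{thm}

In general one cannot go back from $L^p$ to $L^2$. Every hyperbolic group has a proper $L^p$-cocycle for large $p$ \cite{Yu}, and some infinite hyperbolic groups have property $(T)$. López Neumann and Paucar showed that on groups with property $(T)$ this phenomenon requires fast growth.

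\begin{thm}[{\cite[Theorem 4]{LP}}]\label{thm:LP}
If $G$ has property $(T)$ and $\mu$ is cohomologically adapted, then the average growth of every unbounded $L^p$-cocycle of $G$ is at least a positive multiple of $n^{1/p}$.
\end{thm}

Their proof uses the spectral gap to find a harmonic cocycle in each cohomology class. Our main result needs no assumption on the group. It says that every slow $L^p$-cocycle is accounted for by a Hilbert cocycle, with the exponents of Theorem \ref{thm:MS}.

\begin{mythm}\label{thm:main}
Let $b$ be an $L^p$-cocycle of $G$. Suppose that its diameter growth is $p$-slow or, more generally, that its average growth with respect to some admissible measure is $p$-slow. Then there is a Hilbert cocycle $c$ of $G$ such that
\[
 \|b(g)\|^p\le\|c(g)\|^2\qquad\text{for all }g\in G.
\]
\end{mythm}

Like the proof of Theorem \ref{thm:MS}, ours takes place on the Maharam extension of the underlying nonsingular action. We write $b$ as a series of coboundaries, one for each dyadic time scale of the random walk. We then cut each term into a bounded part and a square integrable part, as in real interpolation. The hypothesis is what allows the heights of the cuts and the energies of the square integrable parts to be summable at the same time.

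\paragraph{Slow proper cocycles}

A group is \textit{a-$T$-menable}, or has the \textit{Haagerup property}, if it has a proper Hilbert cocycle. Cornulier, Tessera and Valette \cite[Proposition 3.10]{CTV} proved that such a cocycle can then be chosen to grow as slowly as one wishes. It is deduced in \cite[Section 4.3]{LP} that a-$T$-menable groups have \textit{arbitrarily slow proper cocycles in $L^p$}: every proper function $G\to[1,\infty)$ dominates the norm of a proper $L^p$-cocycle. By Theorem \ref{thm:LP}, non-compact groups with property $(T)$ do not. Question 1 of \cite{LP} asks what happens for the remaining groups that act properly on an $L^p$-space. The answer is negative for every one of them.

\begin{mythm}\label{thm:Haagerup}
The following are equivalent.
\begin{enumerate}
\item[(1)] $G$ is a-$T$-menable.
\item[(2)] $G$ has arbitrarily slow proper cocycles in $L^p$.
\item[(3)] $G$ has a proper $L^p$-cocycle whose average growth, for some admissible measure, is $p$-slow.
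\end{enumerate}
\end{mythm}

In particular, one proper $L^p$-cocycle with $\|b(g)\|=O(|g|^\alpha)$ and $\alpha<1/p$ forces the Haagerup property. For large $p$ this fails at $\alpha=1/p$, which is the growth exponent of Nica's proper cocycles on hyperbolic groups \cite{Nica}. Slow cocycles also determine the equivariant Hilbert compression exponent of $G$ (Corollary \ref{cor:compression}).

\paragraph{Optimality of the test}

A subset of $G$ has \textit{relative property $(T)$} if every Hilbert cocycle of $G$ is bounded on it \cite{Cornulier}. By Theorem \ref{thm:main}, an $L^p$-cocycle of $p$-slow growth is bounded on every such subset. In view of Theorem \ref{thm:LP}, one might expect growth $o(n^{1/p})$ to be enough. It is not, and the series above gives the exact threshold.

Call a function $f:[1,\infty)\to(0,\infty)$ \textit{regular} if $t^{-1/p}f(t)$ is non-increasing and $t^{-\alpha}f(t)$ is non-decreasing for some $\alpha>0$.

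\begin{mythm}\label{thm:sharp}
Let $f$ be a regular function that is not $p$-slow. There exist a finitely generated group $G$ and an $L^p$-cocycle $b$ of $G$ such that
\[
 \|b(g)\|\le f(|g|)\qquad\text{for all }g\ne e,
\]
and such that $b$ is unbounded on a subset with relative property $(T)$. In particular, no Hilbert cocycle dominates $b$ as in Theorem \ref{thm:main}.
\end{mythm}

An example is $f(t)=t^{1/p}(2p+\log t)^{-1/p'}$. The bound in Theorem \ref{thm:sharp} is pointwise, so Theorem \ref{thm:main} is optimal for both notions of growth. In the construction, the series measures the resistance of a one-dimensional electrical network, which we encode in a finite group of signed permutations.

\begin{rem}
The cocycles of Theorem \ref{thm:sharp} are not proper. We do not know whether the logarithmic factor is also needed in Theorem \ref{thm:Haagerup}; see Question \ref{q:proper}.
\end{rem}

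\paragraph{Coarse embeddings}

The method of Theorem \ref{thm:main} also applies without a group action. No bound on the degrees is assumed in the next statement.

\begin{mythm}\label{thm:graphs}
Let $X$ be a countable connected graph with path metric $d$, and let $f$ be non-decreasing and $p$-slow. Let $\varphi$ be a map from $X$ to an $L^p$-space such that $\|\varphi(x)-\varphi(y)\|\le f(d(x,y))$ for $x\neq y$. Then there is a Lipschitz map $\Phi$ from $X$ to a Hilbert space such that
\[
 \|\varphi(x)-\varphi(y)\|^p\le\|\Phi(x)-\Phi(y)\|^2\qquad\text{for all }x,y\in X .
\]
Consequently, $X$ coarsely embeds into a Hilbert space if and only if it has a coarse embedding into an $L^p$-space with $p$-slow upper control.
\end{mythm}

\paragraph{Outline of the paper}

Section \ref{sec:prelim} collects elementary estimates on random walks, martingales and positive contractions. Section \ref{sec:domination} sets up the truncation procedure and proves Theorems \ref{thm:main} and \ref{thm:Haagerup}. Section \ref{sec:sharp} builds the groups of Theorem \ref{thm:sharp}. Theorem \ref{thm:graphs} is proved in Section \ref{sec:graphs}, and Section \ref{sec:questions} lists some open problems.

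\section{Preliminaries}\label{sec:prelim}

We specify here the random walks that we use and record a few standard estimates.

\subsection{Admissible measures and average growth}

\begin{defn}\label{def:admissible}
A probability measure $\mu$ on $G$ is \textit{admissible} if it is symmetric and absolutely continuous with respect to Haar measure, its support generates $G$, and $\int|g|^p\,d\mu(g)<\infty$.
\end{defn}

The cohomologically adapted measures of \cite{LP} are admissible. Every $G$ carries a compactly supported admissible measure.

\begin{lem}\label{lem:compact}
Let $\mu$ be admissible and let $K\subseteq G$ be compact. There is $C_K$ such that $\sup_{g\in K}\|b(g)\|\le C_K\|b\|_{L^1(\mu)}$ for every cocycle $b$ of every isometric representation of $G$.
\end{lem}

\begin{proof}
The function $\ell(g)=\|b(g)\|$ is symmetric and subadditive. By continuity of translations in $L^1(G)$, there is an open neighbourhood $U$ of $e$ such that the measure $\min(\mu,u\mu)$ has mass at least $1/2$ for $u\in U$. Integrating $\ell(u)\le\ell(h)+\ell(u^{-1}h)$ against this measure gives $\ell\le4\|b\|_{L^1(\mu)}$ on $U$. If $s$ is in the support of $\mu$, averaging $\ell(s)\le\ell(h)+\ell(s^{-1}h)$ over $h\in sU$ gives
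\[
 \ell(s)\le\big(\mu(sU)^{-1}+4\big)\|b\|_{L^1(\mu)}.
\]
Finally, $K$ is covered by finitely many sets $s_1\cdots s_kU$ with all $s_i$ in the support of $\mu$.
\end{proof}

Grouping the terms of the series shows that a non-decreasing sequence $f$ is $p$-slow if and only if
\begin{equation}\label{eq:condensed}
 \sum_{k\ge0}\big(q^{-k/p}f(q^k)\big)^{p'}<\infty ,
\end{equation}
where $q\ge2$ is any fixed integer. The next lemma lets us work with non-decreasing sequences.

\begin{lem}\label{lem:monotone}
Let $F(n)=\|b\|_{L^p(\mu^{*n})}$ and $F^*(n)=\max_{j\le n}F(j)$. Then $F^*(n)\le2F(n)+F(1)$. In particular, $F^*$ is $p$-slow if $F$ is.
\end{lem}

\begin{proof}
For $j\le n$, let $X,X',Y$ be independent with laws $\mu^{*j},\mu^{*j},\mu^{*(n-j)}$. Since $\|b(X^{-1}X')\|=\|b(YX')-b(YX)\|$, we have $F(2j)\le2F(n)$. Moreover $F(2j+1)\le F(2j)+F(1)$.
\end{proof}

\subsection{Martingales}

For a random vector $Z$ in an $L^p$-space, write $\|Z\|_p=(\mathbb E\|Z\|^p)^{1/p}$. There is a constant $C_p$ such that all martingale differences $d_1,\dots,d_n$ with values in an $L^p$-space satisfy
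\begin{equation}\label{eq:martingale}
 C_p^{-1}\Big(\sum_j\|d_j\|_p^p\Big)^{1/p}\le\Big\|\sum_jd_j\Big\|_p\le C_p\Big(\sum_j\|d_j\|_p^2\Big)^{1/2}.
\end{equation}
Indeed, by Burkholder's inequality \cite{Burkholder} and Fubini's theorem, the middle term is comparable to $\|(\sum d_j^2)^{1/2}\|_p$. One then uses $\sum|d_j|^p\le(\sum d_j^2)^{p/2}$ on the left and Minkowski's inequality in $L^{p/2}$ on the right. These are the martingale cotype and type inequalities of \cite{Pisier}. By homogeneity, they remain true if the underlying probability is replaced by a finite measure.

\subsection{Positive contractions}

\begin{lem}\label{lem:spectral}
Let $Q$ be a self-adjoint operator on a Hilbert space with $0\le Q\le1$, and let $n_k\ge2^k$ be integers, $k\ge0$. For every finite sum $y=\sum_kQ^{n_k}x_k$ we have
\[
 \langle(1-Q)y,y\rangle\le\sum_k2^{-k}\|x_k\|^2 .
\]
\end{lem}

\begin{proof}
For $0\le t\le1$ we have $2^kt^{2n_k}\le\sum_{2^k\le j<2^{k+1}}t^j$, so $\sum_k2^k(1-t)t^{2n_k}\le1$. The self-adjoint operators $T_k=2^{k/2}(1-Q)^{1/2}Q^{n_k}$ therefore satisfy $\sum T_k^2\le1$. Thus $z\mapsto(T_kz)_k$ is a contraction, and so is its adjoint $(z_k)_k\mapsto\sum T_kz_k$. Apply this to $z_k=2^{-k/2}x_k$.
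\end{proof}

\section{Domination of slow cocycles}\label{sec:domination}

In this section we prove Theorems \ref{thm:main} and \ref{thm:Haagerup}. We first attach an orthogonal representation to each isometric representation on an $L^p$-space. We then approximate slow cocycles by explicit coboundaries, and carry these over to the Hilbert space.

\subsection{Truncation on the Maharam extension}\label{sec:truncation}

Let $E=L^p(\Omega,m)$, and give $\widetilde\Omega=\Omega\times(0,\infty)$ the measure $\widetilde m=m\otimes ds$. As in \cite{MS}, we associate to $v\in E$ the function $\widetilde v(\omega,s)=s^{-1/p}v(\omega)$. The map $v\mapsto\widetilde v$ is linear, and
\[
 \widetilde m\{|\widetilde v|>t\}=t^{-p}\|v\|^p\qquad(t>0).
\]
For $\lambda>0$ put $\theta_\lambda(v)=\sgn(\widetilde v)\,(|\widetilde v|-\lambda)_+$. Since $p>2$, this function is square integrable:
\begin{equation}\label{eq:theta}
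 \|\theta_\lambda(v)\|_2^2=\|v\|^p\int_\lambda^\infty2(t-\lambda)t^{-p}\,dt=\kappa\lambda^{2-p}\|v\|^p,\qquad\kappa=\frac{2}{(p-1)(p-2)}.
\end{equation}
Let $\Hi\subseteq L^2(\widetilde\Omega,\widetilde m)$ be the closed linear span of all the functions $\theta_\lambda(v)$, and set
\[
 \Rel_\lambda=\{(v,x)\in E\times\Hi:\ |\widetilde v-x|\le\lambda\ \text{almost everywhere}\}.
\]

\begin{lem}\label{lem:relation}
\begin{enumerate}
\item[(i)] The sets $\Rel_\lambda$ are closed, convex and symmetric, and $\Rel_\lambda+\Rel_{\lambda'}\subseteq\Rel_{\lambda+\lambda'}$.
\item[(ii)] We have $(v,\theta_\lambda(v))\in\Rel_\lambda$, and every $(v,x)\in\Rel_\lambda$ satisfies $\|x\|^2\ge\kappa\lambda^{2-p}\|v\|^p$.
\item[(iii)] For every continuous isometric representation $\pi$ of $G$ on $E$, there is a continuous orthogonal representation $\rho$ on $\Hi$ such that $\pi\oplus\rho$ preserves each $\Rel_\lambda$.
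\end{enumerate}
\end{lem}

\begin{proof}
Closedness follows by passing to almost everywhere convergent subsequences, and the rest of (i) is immediate. If $(v,x)\in\Rel_\lambda$, then $|x|\ge|\theta_\lambda(v)|$ almost everywhere, so (ii) follows from \eqref{eq:theta}.

Let $T$ be a surjective linear isometry of $E$. By the Banach--Lamperti theorem \cite{Lamperti}, $Tv=h\cdot(v\circ\tau)$, where $\tau$ is a nonsingular automorphism of $\Omega$ and $h$ is a nowhere vanishing function with $\tau_*(|h|^pm)=m$. The automorphism $(\omega,s)\mapsto(\tau\omega,|h(\omega)|^{-p}s)$ preserves $\widetilde m$. Hence the formula
\[
 (\widetilde Tx)(\omega,s)=\sgn(h(\omega))\;x(\tau\omega,|h(\omega)|^{-p}s)
\]
defines a linear operator on measurable functions that is isometric on both $L^2$ and $L^\infty$. It satisfies $\widetilde T\widetilde v=\widetilde{Tv}$ and $\widetilde T\theta_\lambda(v)=\theta_\lambda(Tv)$. So $\widetilde T$ maps $\Hi$ onto itself, and $T\oplus\widetilde T$ preserves $\Rel_\lambda$.

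Let $\rho(g)$ be the restriction of $\widetilde{\pi(g)}$ to $\Hi$. The identity $\rho(g)\theta_\lambda(v)=\theta_\lambda(\pi(g)v)$ shows that $\rho$ is a homomorphism, and reduces its continuity to that of $\theta_\lambda:E\to\Hi$. If $v_n\to v$ in $E$, every subsequence has a further subsequence along which $\theta_\lambda(v_n)\to\theta_\lambda(v)$ almost everywhere. The $L^2$-norms converge by \eqref{eq:theta}, so the convergence holds in $L^2$.
\end{proof}

\subsection{Approximation by coboundaries}

Let $b$ be a cocycle for $\pi$, let $\mu$ be admissible, and let $F^*$ be as in Lemma \ref{lem:monotone}. We use the lazy measure $\nu=\frac12(\delta_e+\mu)$, and put
\[
 P=\int\pi(g)\,d\nu(g),\qquad\beta_n=\int b\,d\nu^{*n},\qquad b_n(g)=b(g)+\pi(g)\beta_n-\beta_n .
\]
The measure $\nu^{*n}$ is a convex combination of the $\mu^{*j}$ with $0\le j\le n$. This and the cocycle relation give
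\begin{equation}\label{eq:beta}
 \|\beta_n\|\le\|b\|_{L^p(\nu^{*n})}\le F^*(n),\qquad\beta_{n+j}=\beta_n+P^n\beta_j .
\end{equation}
When $b$ is harmonic, all the cocycles $b_n$ equal $b$, and the next lemma is the lower bound of \cite[Theorem 3]{LP} up to a constant.

\begin{lem}\label{lem:energy}
There is $C$ depending only on $p$ such that $\sum_{i=0}^{n-1}\|b_i\|_{L^p(\mu)}^p\le C\,F^*(n)^p$ for all $n\ge1$.
\end{lem}

\begin{proof}
Let $X_j=g_1\cdots g_j$ be the random walk with step distribution $\nu$, and set
\[
 M_j=b(X_j)+\pi(X_j)\beta_{n-j}\quad(0\le j\le n),\qquad d_i(g)=b(g)+\pi(g)\beta_i-\beta_{i+1}.
\]
Then $M_{j+1}-M_j=\pi(X_j)d_{n-j-1}(g_{j+1})$, and $\int d_i\,d\nu=0$ by \eqref{eq:beta}. So $(M_j)$ is a martingale, with $M_n-M_0=b(X_n)-\beta_n$. By \eqref{eq:martingale},
\[
 \sum_{i<n}\|d_i\|_{L^p(\nu)}^p\le(2C_pF^*(n))^p.
\]
Since $b_i(g)=d_i(g)-d_i(e)$, we also have
\[
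 \|b_i\|_{L^p(\mu)}^p\le2^{p-1}\big(\|d_i\|_{L^p(\mu)}^p+\|d_i(e)\|^p\big)=2^p\|d_i\|_{L^p(\nu)}^p.\qedhere
\]
\end{proof}

\subsection{Construction of the Hilbert cocycle}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mu$ is supported in the ball of radius $r$, the average growth is at most $r$ times the diameter growth. So it suffices to treat the case of $p$-slow average growth. We may assume that $b\ne0$, and then $F^*(1)>0$ by Lemma \ref{lem:compact}. For $k\ge0$ put
\[
 a_k=2^{-k/p}F^*(2^{k+2}),\qquad\lambda_k=a_k^{p'},\qquad\Sigma=\sum_{k\ge0}\lambda_k .
\]
By Lemma \ref{lem:monotone} and \eqref{eq:condensed}, $\Sigma$ is finite.

By Lemma \ref{lem:energy}, we can choose integers $n_k\in[2^k,2^{k+1})$ with $\|b_{n_k}\|^p_{L^p(\mu)}\le Ca_k^p$. As $a_k\to0$, Lemma \ref{lem:compact} gives
\begin{equation}\label{eq:limit}
 b(g)=\lim_{N\to\infty}\big(\beta_{n_N}-\pi(g)\beta_{n_N}\big)\qquad(g\in G).
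\end{equation}
Let $u_k=\beta_{n_{k+1}-n_k}$. Since $n_0=1$, it follows from \eqref{eq:beta} that
\[
 \beta_{n_N}=\beta_1+\sum_{k<N}P^{n_k}u_k,\qquad\|u_k\|^p\le2^ka_k^p .
\]

We now imitate this sum in $\Hi$. Let $\rho$ be given by Lemma \ref{lem:relation}, and let $Q=\int\rho(g)\,d\nu(g)$. Since $\mu$ is symmetric, $Q$ is self-adjoint and $0\le Q\le1$. Define
\[
 x_k=\theta_{\lambda_k}(u_k),\qquad y_N=\theta_\Sigma(\beta_1)+\sum_{k<N}Q^{n_k}x_k,\qquad c_N(g)=y_N-\rho(g)y_N .
\]
Each $\Rel_\lambda$ is closed, convex and $G$-invariant, so it is preserved by $P\oplus Q$. Hence $(P^{n_k}u_k,Q^{n_k}x_k)\in\Rel_{\lambda_k}$. Summing gives $(\beta_{n_N},y_N)\in\Rel_{2\Sigma}$, and therefore
\begin{equation}\label{eq:close}
 \big(\beta_{n_N}-\pi(g)\beta_{n_N},\,c_N(g)\big)\in\Rel_{4\Sigma}\qquad\text{for all }g\text{ and }N.
\end{equation}

Next we show that the cocycles $c_N$ converge. Since $p+(2-p)p'=p'$, formula \eqref{eq:theta} gives
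\[
 2^{-k}\|x_k\|^2\le\kappa\lambda_k^{2-p}a_k^p=\kappa\lambda_k .
\]
For every $y\in\Hi$ we have $\int\|y-\rho(g)y\|^2\,d\mu(g)=4\langle(1-Q)y,y\rangle$. Lemma \ref{lem:spectral} thus yields, for $N<N'$,
\[
 \|c_{N'}-c_N\|^2_{L^2(\mu)}\le4\kappa\sum_{N\le k<N'}\lambda_k .
\]
By Lemma \ref{lem:compact}, $(c_N)$ converges uniformly on compact sets. Its limit $c_\infty$ is a continuous cocycle for $\rho$.

By \eqref{eq:limit}, \eqref{eq:close} and closedness, $(b(g),c_\infty(g))\in\Rel_{4\Sigma}$ for every $g$. Lemma \ref{lem:relation}(ii) gives
\[
 \|c_\infty(g)\|^2\ge\kappa(4\Sigma)^{2-p}\|b(g)\|^p ,
\]
so a scalar multiple of $c_\infty$ is the required cocycle.
\end{proof}

\subsection{The Haagerup property and compression}

We will use the following form of the Gaussian construction \cite[Proposition 3.1]{MS}: the norm of any Hilbert cocycle is also the norm of an $L^p$-cocycle.

\begin{proof}[Proof of Theorem \ref{thm:Haagerup}]
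As observed in \cite{LP}, (1) implies (2) by \cite[Proposition 3.10]{CTV} and the Gaussian construction. To see that (2) implies (3), apply (2) to the function $1+\log(1+|g|)$ and take $\mu$ compactly supported. If $b$ is as in (3), the Hilbert cocycle given by Theorem \ref{thm:main} is proper, so (1) holds.
\end{proof}

\begin{rem}
Allowing non-separable $L^p$-spaces in (2) or (3) changes nothing, since every cocycle takes its values in a separable invariant $L^p$-subspace \cite[Appendix A]{LP}.
\end{rem}

Suppose that $G$ is not compact. The \textit{compression exponent} of a cocycle $b$ is the supremum of the $\alpha\geq0$ such that $\|b(g)\|\ge|g|^\alpha$ outside a compact set, or $0$ if there is no such $\alpha$. Its supremum over all Hilbert cocycles is denoted by $\alpha_2^\#(G)$.

\begin{cor}\label{cor:compression}
Fix a cohomologically adapted measure $\mu$. The supremum of the compression exponents of the $L^p$-cocycles of $G$ with $p$-slow average growth equals $\frac2p\,\alpha_2^\#(G)$.
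\end{cor}

\begin{proof}
Theorem \ref{thm:main} gives the upper bound. Conversely, let $c$ be a Hilbert cocycle and let $0<\gamma<2/p$. The function $\|c\|^{2\gamma}$ is conditionally of negative type, so the Gaussian construction provides an $L^p$-cocycle $b$ with $\|b(g)\|=\|c(g)\|^\gamma$. We have $\|c\|_{L^2(\mu^{*n})}=O(\sqrt n)$ by \cite[Proposition 5.1]{LP}. By Jensen's inequality the average growth of $b$ is $O(n^{\gamma/2})$, which is $p$-slow. Now let $\gamma$ tend to $2/p$.
\end{proof}

\section{Slow cocycles and relative property $(T)$}\label{sec:sharp}

This section contains the proof of Theorem \ref{thm:sharp}. We begin with finite groups generated by two subgroups, in which a certain involution has small displacement in Hilbert spaces but large displacement in $\ell^p$. We then place all these finite groups inside one finitely generated group.

\subsection{An inequality for signed permutations}\label{sec:finite}

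Let $J$ be odd, and let $m_1,\dots,m_J$ be positive integers with $\sum_j1/m_j\le1$. Let $A$ be the disjoint union of sets $A_1,\dots,A_J$ with $|A_j|=m_j$. Put $A_0=A_{J+1}=\emptyset$ and
\[
 B_j=A_j\cup A_{j+1}\qquad(0\le j\le J).
\]
The blocks $B_j$ with $j$ even partition $A$, and so do those with $j$ odd. Consider the group of signed permutations $W=\{\pm1\}^A\rtimes\Sym(A)$ and its subgroups
\[
 H_0=\prod_{j\text{ even}}\Sym(B_j),\qquad H_1=\{\pm1\}^{A_J}\rtimes\prod_{j\text{ odd}}\Sym(B_j).
\]
Consecutive blocks overlap, so $H_0$ and $H_1$ generate $W$. Fix a point $a\in A_1$, and let $\sigma\in W$ be the sign change at $a$.

View $m_j$ as the conductance of an edge joining $j-1$ to $j$. The potential of a unit current flowing from $0$ to $J$ is
\[
 u_j=\sum_{j<k\le J}\frac1{m_k}\qquad(0\le j\le J).
\]
For $i\in\{0,1\}$, let $U_i:A\to[0,1]$ be the function equal to $u_j$ on $B_j$ for each $j\equiv i\pmod2$.

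The proof below uses the classical idea of diagonalizing an abelian normal subgroup, as in \cite{Burger}, followed by a Schur test.

\begin{prop}\label{prop:hardy}
Let $W$ act by affine isometries on a Hilbert space, and let $v_0,v_1$ be points fixed by $H_0,H_1$ respectively. Then $\|\sigma v_0-v_0\|^2\le8\|v_0-v_1\|^2$.
\end{prop}

\begin{proof}
As $W$ is finite, it has a fixed point, which we take as the origin. The space is the orthogonal sum of the subspaces $\Hi_\eta$, $\eta\subseteq A$, on which the sign change at $x$ acts by $-1$ if $x\in\eta$ and trivially otherwise. The group $\Sym(A)$ permutes these subspaces. Let $\phi_i(\eta)$ be the norm of the component of $v_i$ in $\Hi_\eta$, and put
\[
 h_i(\eta)=\prod_{x\in\eta}U_i(x),\qquad N(\eta)=|\eta\cap A_1| .
\]
Both $\phi_i$ and $h_i$ are invariant under $H_i\cap\Sym(A)$. Let $\Av_i$ denote averaging over this group. We have $h_0>0$. We have $h_1(\eta)=0$ exactly when $\eta$ meets $A_J$, and in that case $\phi_1(\eta)=0$ as well.

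For $0<j<J$ with $j\equiv i\pmod 2$, the mean of $U_{1-i}$ over $B_j$ is
\[
 \frac{m_ju_{j-1}+m_{j+1}u_{j+1}}{m_j+m_{j+1}}=u_j .
\]
On $B_0$ we have $U_1=u_0-1/m_1\le(1-1/m_1)u_0$, because $u_0\le1$. By Maclaurin's inequality, the product of $k$ terms drawn without replacement from a finite list of non-negative numbers has expectation at most the $k$-th power of the mean of the list. Applying this in each block gives
\[
 \Av_0h_1\le(1-1/m_1)^Nh_0,\qquad\text{and}\qquad\Av_1h_0\le h_1\ \text{ on }\{h_1>0\}.
\]
Since $\phi_i^2/h_i$ is invariant under $H_i\cap\Sym(A)$, it follows that
\[
 2\sum_\eta\phi_0\phi_1\le\sum_\eta\phi_0^2\,\frac{h_1}{h_0}+\sum_{h_1>0}\phi_1^2\,\frac{h_0}{h_1}\le\sum_\eta(1-1/m_1)^N\phi_0^2+\sum_\eta\phi_1^2 .
\]
For $0\le N\le m_1$ we have $1-(1-1/m_1)^N\ge N/(2m_1)$. Therefore
\[
 \|v_0-v_1\|^2\ge\sum_\eta(\phi_0-\phi_1)^2\ge\frac12\sum_\eta\frac{N(\eta)}{m_1}\phi_0(\eta)^2=\frac12\sum_{\eta\ni a}\phi_0(\eta)^2=\frac18\|\sigma v_0-v_0\|^2 .
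\]
The first equality holds because $\phi_0$ is $\Sym(A_1)$-invariant.
\end{proof}

\subsection{Choice of the conductances}\label{sec:conductances}

Let $f$ be regular and not $p$-slow. In the rest of Section \ref{sec:sharp}, $C$ denotes constants depending only on $p$ and $f$. Put
\[
 \eps_l=\big(4^{-l/p}f(4^l)\big)^{p'},\qquad R_L=\sum_{l=0}^L\eps_l .
\]
The sequence $(\eps_l)$ is non-increasing, and $R_L\to\infty$ by \eqref{eq:condensed}. Given $L\ge1$, write $R=R_L$ and take
\[
 J=2^{L+1}-1,\qquad m_j=\lceil2^lR/\eps_l\rceil\quad\text{for }2^l\le j<2^{l+1},\ 0\le l\le L.
\]
Then $2^lR/\eps_l\le m_j\le2^{l+1}R/\eps_l$, so that $\frac12\le u_0=\sum_j1/m_j\le1$. We call the resulting data $(W,H_0,H_1,\sigma)$ the \textit{model of level $L$}.

The group $W$ acts on $V=A\times\{\pm1\}$, which we equip with the counting measure. The function $\zeta_i(x,\pm1)=\pm U_i(x)$ is $H_i$-invariant; for $i=1$ this uses $u_J=0$. The next lemma says that $\zeta_0$ changes slowly under random elements of $H_0$ and $H_1$.

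\begin{lem}\label{lem:chain}
We have $\|\zeta_0\|_p\le CR^{-1/p'}f(4^L)$. Moreover, let $n\ge1$, $0\le r\le n$ and $i_1,\dots,i_r\in\{0,1\}$. Let $(Y_t)_{0\le t\le r}$ be the Markov chain on $V$, started from the counting measure, in which $Y_t$ is uniform in the orbit $H_{i_t}Y_{t-1}$. Then
\[
 \|\zeta_0(Y_r)-\zeta_0(Y_0)\|_p\le CR^{-1/p'}f(n).
\]
\end{lem}

\begin{proof}
For $0\le l\le L$, define $\zeta_i^l$ in the same way as $\zeta_i$, keeping only the terms with $2^l\le k<2^{l+1}$ in the sum that defines $u_j$. Then $\zeta_i^l$ is $H_i$-invariant and $\zeta_i=\sum_l\zeta_i^l$.

The function $\zeta_0^l$ is bounded by $\eps_l/R$. It is supported over the sets $A_j$ with $j<2^{l+1}$, which account for at most $6\cdot4^lR/\eps_l$ points of $V$, as $(\eps_l)$ is non-increasing. The function $\delta^l=\zeta_0^l-\zeta_1^l$ has absolute value $1/m_j$ over $A_j$ for $2^l\le j<2^{l+1}$, and vanishes elsewhere. Since $\eps_l^{p-1}=4^{-l}f(4^l)^p$, we obtain
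\begin{equation}\label{eq:pieces}
 \|\zeta_0^l\|_p^p\le6R^{1-p}f(4^l)^p,\qquad\|\delta^l\|_p^p\le2R^{1-p}\,2^{-lp}f(4^l)^p .
\end{equation}
By regularity, $f(4^l)\le(4^l/n)^\alpha f(n)$ if $4^l\le n$, and $f(4^l)\le(4^l/n)^{1/p}f(n)$ if $4^l\ge n$. As $1/p<1/2$, this gives
\begin{equation}\label{eq:sum}
 \sum_{l\ge0}f(4^l)\min(1,2^{-l}\sqrt n)\le Cf(n).
\end{equation}
The first assertion follows from \eqref{eq:pieces} and \eqref{eq:sum} with $n=4^L$.

For the second, note that each transition kernel is symmetric. So every $Y_t$ is distributed according to the counting measure, and the reversed chain is of the same form. Let $\psi$ be $\delta^l$ minus its average over $H_1$-orbits, so that $\|\psi\|_p\le2\|\delta^l\|_p$. The function $\zeta_0^l$ is $H_0$-invariant and $\zeta_0^l-\psi$ is $H_1$-invariant. Hence
\[
 \zeta_0^l(Y_r)-\zeta_0^l(Y_0)=\sum_{t:\,i_t=1}\psi(Y_t)-\sum_{t:\,i_t=1}\psi(Y_{t-1}).
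\]
Since $\psi$ has mean zero on each $H_1$-orbit, the first sum consists of martingale differences for the chain, and the second of martingale differences for the reversed chain. This is a forward-backward decomposition, as in \cite{NPSS}. By \eqref{eq:martingale}, the left-hand side has $L^p$-norm at most $C\sqrt n\,\|\delta^l\|_p$. Its norm is also at most $2\|\zeta_0^l\|_p$. Summing over $l$ and using \eqref{eq:pieces} and \eqref{eq:sum} completes the proof.
\end{proof}

\subsection{The finitely generated group}

Every countable group embeds in a finitely generated group with property $(T)$. Indeed, it embeds in a quotient of any given non-elementary hyperbolic group \cite{Delzant,Olshanskii}, and one can take a cocompact lattice in $\mathrm{Sp}(2,1)$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textit{The group.} For each $L\ge1$, take countably infinitely many copies of the model of level $L$. Let $\mathbf W$, $\mathbf H_0$, $\mathbf H_1$ be the direct sums of the groups $W$, $H_0$, $H_1$ over all levels and all copies. Embed $\mathbf H_i$ in a finitely generated group $\Lambda_i$ with property $(T)$, and form
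\[
 G=\Lambda_0*_{\mathbf H_0}\mathbf W*_{\mathbf H_1}\Lambda_1 .
\]
As $\mathbf H_0$ and $\mathbf H_1$ generate $\mathbf W$, the group $G$ is generated by the union $S$ of finite symmetric generating sets of $\Lambda_0$ and $\Lambda_1$.

The Bass--Serre tree of this amalgam \cite{Serre} has vertices $g\mathbf W$, $g\Lambda_0$ and $g\Lambda_1$, with $g\mathbf W$ adjacent to $g\Lambda_i$. Each generator moves the vertex $\mathbf W$ by at most $2$. For each $g\in G$, by following the geodesic from $\mathbf W$ to $g\mathbf W$, we fix a decomposition
\begin{equation}\label{eq:normal}
 g=w_0\gamma_1w_1\cdots\gamma_rw_r,\qquad w_t\in\mathbf W,\quad\gamma_t\in\Lambda_{i_t},\quad r\le|g|.
\end{equation}
Writing $g_t=w_0\gamma_1\cdots\gamma_tw_t$, the successive vertices of this geodesic are
\[
 g_0\mathbf W,\ g_0\Lambda_{i_1},\ g_1\mathbf W,\ g_1\Lambda_{i_2},\ \dots,\ g_r\mathbf W .
\]

Fix $L$. Only finitely many elements $w_t$ occur in the decompositions of the $g$ with $|g|\le4^L$. We can therefore choose a copy of the model of level $L$ in which all of them have trivial component. Let $\sigma_L\in G$ be the involution $\sigma$ of this copy, and let $\mathbf W$ act on the corresponding set $V$ through its projection to this copy.

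\medskip
\textit{The measure space.} Let $\Omega_L$ be the compact space of all maps $\omega:G\to V$ such that
\[
 \omega(gw)=w^{-1}\omega(g)\quad(w\in\mathbf W),\qquad\omega(g\gamma)\in H_i\,\omega(g)\quad(\gamma\in\Lambda_i,\ i=0,1)
\]
for all $g\in G$. The group $G$ acts on it by $(g\omega)(g')=\omega(g^{-1}g')$. The restriction of $\omega$ to a vertex $g\mathbf W$ is determined by one value in $V$. To a vertex $z=g\Lambda_i$, the map $\omega$ attaches the orbit $O_z=H_i\omega(g)$. The only constraint on the restrictions is that all neighbours of $z$ define the same orbit $O_z$.

We give $\Omega_L$ the law of a Markov chain indexed by the tree. Let $T$ be a finite subtree whose leaves are $\mathbf W$-vertices, possibly a single $\mathbf W$-vertex. To each choice of restrictions at the $\mathbf W$-vertices of $T$ that satisfies the constraints within $T$, assign the weight
\begin{equation}\label{eq:weight}
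 \prod_z|O_z|^{1-\deg_T(z)},
\end{equation}
where $z$ runs over the other vertices of $T$. If we add a $\mathbf W$-vertex to $T$ through an old or a new vertex $z$, each choice has $|O_z|$ extensions and its weight is divided by $|O_z|$. The weights are thus consistent, and they define a measure of mass $|V|$ on $\Omega_L$. This measure is $G$-invariant, since \eqref{eq:weight} is.

\medskip
\textit{The cocycle.} Let $\pi_L$ be the resulting representation on $L^p(\Omega_L)$. Put $\xi_L(\omega)=\zeta_0(\omega(e))$ and $b_L(g)=\pi_L(g)\xi_L-\xi_L$, so that
\[
 b_L(g)(\omega)=\zeta_0(\omega(g))-\zeta_0(\omega(e)).
\]
Suppose that $1\le|g|\le4^L$. The elements $w_t$ in \eqref{eq:normal} then act trivially on $V$. By \eqref{eq:weight}, the sequence $Y_t=\omega(g_t)$ is the chain of Lemma \ref{lem:chain}, and $Y_0=\omega(e)$, $Y_r=\omega(g)$. Hence
\begin{equation}\label{eq:bL}
 \|b_L(g)\|\le CR_L^{-1/p'}f(|g|).
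\end{equation}
For $|g|>4^L$, the same bound follows from $\|b_L(g)\|\le2\|\zeta_0\|_p$ and the first assertion of Lemma \ref{lem:chain}. On the other hand, $\sigma_L$ exchanges the points $(a,\pm1)$, at which $\zeta_0$ takes the values $\pm u_0$. So $\|b_L(\sigma_L)\|\ge2u_0\ge1$.

Since $R_L\to\infty$, we can choose levels $L_k$, $k\ge1$, for which the factor $CR_{L_k}^{-1/p'}$ in \eqref{eq:bL} is at most $4^{-k}$. Then
\[
 b=\bigoplus_{k\ge1}2^kb_{L_k}
\]
is a cocycle with values in $L^p(\bigsqcup_k\Omega_{L_k})$. It satisfies $\|b(g)\|\le\sum_k2^{-k}f(|g|)=f(|g|)$ for $g\ne e$, and $\|b(\sigma_{L_k})\|\ge2^k$.

\medskip
\textit{Relative property $(T)$.} Let $c$ be a Hilbert cocycle of $G$. In the associated affine action, each $\Lambda_i$ fixes a point $v_i$, by the Delorme--Guichardet theorem \cite[Theorem 2.12.4]{BHV}. Proposition \ref{prop:hardy} applies to every copy of every model with these same two points. Therefore
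\[
 \|c(\sigma_L)\|\le2\|v_0\|+\sqrt8\,\|v_0-v_1\|\qquad\text{for all }L .
\]
So $\{\sigma_{L_k}:k\ge1\}$ has relative property $(T)$, and $b$ is unbounded on it.
\end{proof}

\section{Slow maps on graphs}\label{sec:graphs}

We now prove Theorem \ref{thm:graphs}. The argument of Section \ref{sec:domination}, applied to a reversible Markov chain on a finite subgraph, controls $\Phi$ on average over the edges. A duality argument in the spirit of \cite{LLR} turns this into a Lipschitz bound. Recall that the kernels conditionally of negative type are exactly those of the form $\|\Phi(x)-\Phi(y)\|^2$ with $\Phi$ Hilbert-valued. They form a convex cone that is closed under pointwise limits.

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
We may assume that $f(1)>0$ and that $X$ has at least two vertices. We use the notation of Section \ref{sec:truncation} for the target of $\varphi$, and put
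\[
 \lambda_k=\big(2^{-k/p}f(2^k)\big)^{p'},\qquad\Sigma=\sum_{k\ge0}\lambda_k<\infty,\qquad D=4^p\Sigma^{p-1}.
\]
Let $Y$ be a finite connected subgraph with at least one edge. Call a kernel $\psi$ on $Y$ \textit{dominating} if it is conditionally of negative type and $\psi(x,y)\ge\|\varphi(x)-\varphi(y)\|^p$ for all $x,y\in Y$.

\medskip
\textit{The average bound.} Let $w$ be a strictly positive probability on the edges of $Y$. We claim that some dominating kernel satisfies $\sum_ew(e)\psi(e)\le D$.

Let $P$ be the Markov operator of the walk on $Y$ that stays in place with probability $1/2$, and otherwise crosses an incident edge $e$ chosen with probability proportional to $w(e)$. It is reversible for the probability $\varpi(x)=\frac12\sum_{e\ni x}w(e)$. On $\ell^2(Y,\varpi;\Hi)$ we have $0\le P\le1$ and
\[
 \mathcal E(\Phi):=\sum_{e=\{x,y\}}w(e)\|\Phi(x)-\Phi(y)\|^2=4\langle(1-P)\Phi,\Phi\rangle .
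\]
The maps $u_k=\varphi-P^{2^k}\varphi$ satisfy $\|u_k(x)\|\le f(2^k)$ and $u_N=u_0+\sum_{k<N}P^{2^k}u_k$. Set
\[
 \Phi_N=\theta_\Sigma\circ u_0+\sum_{k<N}P^{2^k}(\theta_{\lambda_k}\circ u_k).
\]
By Lemma \ref{lem:relation}, $(u_N(x),\Phi_N(x))\in\Rel_{2\Sigma}$ for every $x$, and hence
\[
 \|\Phi_N(x)-\Phi_N(y)\|^2\ge\kappa(4\Sigma)^{2-p}\|u_N(x)-u_N(y)\|^p .
\]
By \eqref{eq:theta}, $2^{-k}\|\theta_{\lambda_k}(u_k(x))\|^2\le\kappa\lambda_k$. Since $f(1)^p\le\Sigma^{p-1}$, we also have $\|\theta_\Sigma(u_0(x))\|^2\le\kappa\Sigma$. Lemma \ref{lem:spectral} and the triangle inequality for $\mathcal E^{1/2}$ give $\mathcal E(\Phi_N)\le16\kappa\Sigma$.

As $Y$ is connected and $w>0$, a subsequence of the kernels $\|\Phi_N(x)-\Phi_N(y)\|^2$ converges. Moreover $P^{2^N}\varphi$ tends to a constant map, so $u_N(x)-u_N(y)\to\varphi(x)-\varphi(y)$. Dividing the limit kernel by $\kappa(4\Sigma)^{2-p}$ proves the claim.

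\medskip
\textit{The Lipschitz bound.} The restrictions of the dominating kernels to the edges of $Y$ form a non-empty convex set of non-negative vectors. Suppose that it misses the open convex set $\{z:\max_ez_e<2D\}$. By separation, there is a probability $w$ on the edges with $\sum_ew(e)\psi(e)\ge2D$ for every dominating $\psi$. Let $w'$ be $\frac34w$ plus $\frac14$ of the uniform probability. Then $w'>0$ and $\sum_ew'(e)\psi(e)\ge\frac32D$ for every dominating $\psi$, contrary to the claim.

So some dominating kernel $\psi_Y$ is at most $2D$ on every edge of $Y$. In particular $\psi_Y(x,y)\le2D\,d(x,y)^2$ as soon as $Y$ contains a geodesic from $x$ to $y$. Exhausting $X$ by finite connected subgraphs and extracting a pointwise limit gives the required map $\Phi$.

\medskip
If $\varphi$ is a coarse embedding, then so is $\Phi$. Conversely, a coarse embedding $\Phi$ of a graph into a Hilbert space is Lipschitz. For $0<\gamma<1/p$, the metric $\|\Phi(x)-\Phi(y)\|^\gamma$ is again Hilbertian, and separable Hilbert spaces embed isometrically in $L^p$. This gives a coarse embedding into $L^p$ with upper control $O(n^\gamma)$.
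\end{proof}

\section{Questions}\label{sec:questions}

The groups of Section \ref{sec:sharp} contain the infinite Kazhdan subgroups $\Lambda_0$ and $\Lambda_1$, and our cocycles are bounded on both. A different construction would be needed to decide whether the test is also optimal for proper cocycles.

\begin{ques}\label{q:proper}
Let $f$ be regular and not $p$-slow. Is there a finitely generated group without the Haagerup property that has a proper $L^p$-cocycle of growth $O(f)$?
\end{ques}

Property $(T)$ only constrains equivariant maps, so Theorem \ref{thm:sharp} does not settle the optimality of Theorem \ref{thm:graphs} either.

\begin{ques}
Is $p$-slowness the exact condition on a regular function $f$ for the conclusion of Theorem \ref{thm:graphs} to hold on all graphs of bounded degree?
\end{ques}

The proof of Theorem \ref{thm:main} uses only two features of $L^p$: martingale cotype $p$, and the convex sets $\Rel_\lambda$ of Lemma \ref{lem:relation}.

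\begin{ques}
For which other $p$-uniformly convex Banach spaces does a proper cocycle of $p$-slow growth imply the Haagerup property?
\end{ques}

\begin{thebibliography}{NPSS06}

\bibitem[BHV08]{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property $(T)$}, Cambridge University Press, 2008.

\bibitem[Bur91]{Burger} M. Burger, \emph{Kazhdan constants for $\mathrm{SL}(3,\mathbb Z)$}, J. Reine Angew. Math. 413 (1991), 36--67.

\bibitem[Bur66]{Burkholder} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. 37 (1966), 1494--1504.

\bibitem[Cor06]{Cornulier} Y. de Cornulier, \emph{Relative Kazhdan property}, Ann. Sci. École Norm. Sup. 39 (2006), 301--333.

\bibitem[CTV07]{CTV} Y. de Cornulier, R. Tessera and A. Valette, \emph{Isometric group actions on Hilbert spaces: growth of cocycles}, Geom. Funct. Anal. 17 (2007), 770--792.

\bibitem[Del96]{Delzant} T. Delzant, \emph{Sous-groupes distingués et quotients des groupes hyperboliques}, Duke Math. J. 83 (1996), 661--682.

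\bibitem[Lam58]{Lamperti} J. Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. 8 (1958), 459--466.

\bibitem[LLR95]{LLR} N. Linial, E. London and Y. Rabinovich, \emph{The geometry of graphs and some of its algorithmic applications}, Combinatorica 15 (1995), 215--245.

\bibitem[LP25]{LP} A. López Neumann and J. Paucar, \emph{On growth of cocycles of isometric representations on $L^p$-spaces}, arXiv:2501.12808.

\bibitem[MS23]{MS} A. Marrakchi and M. de la Salle, \emph{Isometric actions on $L_p$-spaces: dependence on the value of $p$}, Compos. Math. 159 (2023); arXiv:2001.02490.

\bibitem[NPSS06]{NPSS} A. Naor, Y. Peres, O. Schramm and S. Sheffield, \emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J. 134 (2006), 165--197.

\bibitem[Nic13]{Nica} B. Nica, \emph{Proper isometric actions of hyperbolic groups on $L^p$-spaces}, Compos. Math. 149 (2013), 773--792.

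\bibitem[Ols95]{Olshanskii} A. Yu. Olshanskii, \emph{SQ-universality of hyperbolic groups}, Sb. Math. 186 (1995), 1199--1211.

\bibitem[Pis75]{Pisier} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem[Ser80]{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Yu05]{Yu} G. Yu, \emph{Hyperbolic groups admit proper affine isometric actions on $\ell^p$-spaces}, Geom. Funct. Anal. 15 (2005), 1144--1151.

\end{thebibliography}

\end{document}
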